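\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}\newcommand{\cF}{\mathcal F}\newcommand{\cK}{\mathcal K}
\newcommand{\NE}{\overline{\operatorname{NE}}_1}
\newcommand{\NM}{\overline{\operatorname{NM}}_1}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\title{\bfseries The Nef-Curve Cone Formula for dlt Pairs\\
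via Slopes of the Tangent Bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
We give a short proof of Wu's theorem that the negative extremal rays in the cone theorem for nef curves of a dlt pair are spanned by free rational curves in the smooth locus, so that the cone formula needs no closure. The proof uses the Harder--Narasimhan filtration of the tangent bundle with respect to the ray. If all slopes are positive, a count of jets shows that one minimal model program reaches the ray. Otherwise the ray comes from a leaf of the positive part, and induction applies.
\end{abstract}
\medskip\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 14E30; Secondary 14J60, 14C20.
\par\noindent\textbf{Keywords.}
Nef curves; dlt pair; free rational curves; Harder--Narasimhan filtration.

\section{Introduction}\label{sec:intro}

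Mori fibre spaces birational to a normal projective variety $X$ leave their trace on the cone $\NM(X)$ of nef curve classes. This is the dual of the pseudoeffective cone of Cartier divisors, and it lies in the closed cone $\NE(X)$ of effective curves. For $L\in N^1(X)$, let $\NE(X)_{L\ge0}$ be the part of $\NE(X)$ on which $L$ is nonnegative. The following question goes back to Batyrev \cite{Batyrev92} and was raised in this form by Cascini \cite[after Theorem~2.23]{Cascini13}.

\begin{question}\label{que:main}
For a complex projective dlt pair $(X,\Delta)$, is every class in $\NM(X)$ the sum of a class in $\NE(X)_{K_X+\Delta\ge0}$ and a finite nonnegative combination of movable rational curves?
\end{question}

Araujo \cite{Araujo10} and Lehmann \cite{Lehmann12} proved versions in which a closure is taken and the curves need not be rational. For klt pairs, Das \cite{Das20} removed the closure by means of Birkar's boundedness of Fano varieties. Rationality became accessible when Xu \cite{Xu26} found free rational curves in the smooth locus of every klt Fano variety. Building on these results, Wu \cite[Theorem~1.2]{Wu26} answered Question~\ref{que:main} as follows.

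\begin{theorem}[Wu]\label{thm:main}
Let $(X,\Delta)$ be a projective dlt pair over $\C$, where $\Delta$ is an effective $\R$-divisor and $L=K_X+\Delta$ is $\R$-Cartier. Each $L$-negative extremal ray of $\NE(X)_{L\ge0}+\NM(X)$ is spanned by a movable rational curve whose normalization is free in $X_{\rm sm}$. These rays are at most countable in number, and if $C_i$ are such curves spanning them, then
\begin{equation}\label{eq:main}
\NE(X)_{L\ge0}+\NM(X)=\NE(X)_{L\ge0}+\sum_i\R_{\ge0}[C_i],
\end{equation}
with only finite sums allowed on the right.
\end{theorem}

The difficulty lies in rays that might only be limits of rays coming from Mori fibre spaces. Wu finds a movable divisor orthogonal to such a ray and shows that the ray is vertical for the pseudoeffective reduction map of that divisor. This involves approximating a $\sigma$-decomposition on an infinite tower of blow-ups, applying Das's theorem and degree bound on every model of the tower, and taking two successive limits.

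We read the fibration directly from the ray. Suppose that $X$ is smooth and that $\alpha$ spans the ray, and let $\cF\subset T_X$ be the part of the Harder--Narasimhan filtration with positive $\alpha$-slopes. If $\cF=T_X$, then $\NM(X)$ is polyhedral near $\alpha$, and the ray comes from a Mori fibre space. If $\cF\ne T_X$, then $\cF$ defines a fibration, and one separation argument places $\alpha$ in a fibre. We use neither the klt case nor the boundedness of Fano varieties. The tower, the $\sigma$-decomposition and the reduction map also disappear. In their place we quote the slope theory of \cite{CPT11,GKP16} and two standard results on foliations, Theorems~\ref{thm:algebraic} and~\ref{thm:positive}. Like Wu, we use \cite{BCHM10} and Xu's theorem. The latter cannot be bypassed, since it follows from Theorem~\ref{thm:main} applied to a klt Fano variety.

Several ingredients are borrowed. The plan of an induction over log smooth pairs followed by descent is Wu's, as are the use of Xu's theorem in Proposition~\ref{prop:mmp} and the computation in Lemma~\ref{lem:descent}. The treatment of supporting divisors in Section~\ref{subsec:mmp} follows Araujo and Lehmann. Applying Theorems~\ref{thm:algebraic} and~\ref{thm:positive} together to a Harder--Narasimhan term of $T_X$ is a method of Campana--P\u aun \cite{CP19} and Ou \cite{Ou23}. Our contribution is the slope dichotomy for an extremal ray and its two consequences, Propositions~\ref{prop:positive} and~\ref{prop:leaf}.

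Section~\ref{sec:cone} obtains free curves from the minimal model program. Section~\ref{sec:proof} treats the two cases and proves the theorem.

\section{Mori fibre spaces and free rational curves}\label{sec:cone}

All varieties are projective over $\C$. A \emph{log smooth pair} consists of a smooth variety and an $\R$-divisor with simple normal crossings support and coefficients in $[0,1]$.

\subsection{Cones and free curves}\label{subsec:cones}

Let $X$ be normal, let $H$ be an ample Cartier divisor, and let $L\in N^1(X)$. As in \cite{Wu26}, we abbreviate
\[
B_L(X)=\NE(X)_{L\ge0},\qquad \cC_L(X)=B_L(X)+\NM(X).
\]
Every closed subcone of $\NE(X)$ meets the hyperplane $\{H\cdot z=1\}$ in a compact set. Hence a sum of two such cones, for instance $\cC_L(X)$, is closed. We call a divisor class \emph{positive} on a cone if it is positive on every nonzero element. Thus a class is ample if and only if it is positive on $\NE(X)$, and big if and only if it is positive on $\NM(X)$.

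If $\alpha$ spans an $L$-negative extremal ray of $\cC_L(X)$, then
\begin{equation}\label{eq:extremal}
b\in B_L(X),\quad \alpha-b\in\NM(X)\qquad\Longrightarrow\qquad b=0,
\end{equation}
because $b$ lies on that ray and $L\cdot b\ge0$. In particular $\alpha\in\NM(X)$.

\begin{lemma}\label{lem:separation}
Let $B\subset\NE(X)$ be a closed convex cone and let $D_1,\dots,D_r\in N^1(X)$. Suppose that the only $z\in B$ with $D_i\cdot z\le0$ for all $i$ is $z=0$. Then $\sum a_iD_i$ is positive on $B$ for some $a_1,\dots,a_r>0$.
\end{lemma}
\begin{proof}
We may assume $B\ne0$. The image of $B\cap\{H\cdot z=1\}$ under $z\mapsto(D_i\cdot z)_i$ is compact, convex and disjoint from $(\R_{\le0})^r$. So some linear form is positive on this image and nonpositive on $(\R_{\le0})^r$. Its coefficients are nonnegative, and by compactness we may increase them slightly.
\end{proof}

\paragraph{Free curves.}
By a \emph{free curve} on $X$ we mean a rational curve $C\subset X_{\rm sm}$ such that $g^*T_{X_{\rm sm}}$ is globally generated for the normalization $g:\PP^1\to C$, or equivalently for some nonconstant $g:\PP^1\to C$. Let $\Fr(X)$ be the set of finite nonnegative combinations of classes of free curves. We use three standard facts.
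\begin{enumerate}
\item[(F1)] A free curve is movable, so $\Fr(X)\subset\NM(X)$. Its general deformation is free and misses any given closed subset of codimension at least two \cite[II.3.5 and II.3.7]{Kollar96}.
\item[(F2)] If $F$ is a general fibre of a surjective morphism $X\to Z$ with connected fibres, then a free curve on $F$ is free on $X$. Indeed, the morphism is smooth along $F_{\rm sm}$, so $g^*T_X$ is an extension of a trivial bundle by $g^*T_F$.
\item[(F3)] If $\pi:W\to X$ is a birational morphism of smooth varieties, then $\pi_*\Fr(W)\subset\Fr(X)$. Indeed, $g^*T_W\to g^*\pi^*T_X$ is generically surjective for a general deformation $g$ of a free curve.
\end{enumerate}

\subsection{Free curves orthogonal to a supporting divisor}\label{subsec:mmp}

The first statement below is the outcome of the minimal model program with scaling of $A$; see also \cite[3.8--3.9]{Araujo10} and \cite[Theorem~3.2]{Lehmann12}.

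\begin{theorem}[\cite{BCHM10}]\label{thm:bchm}
Let $(X,\Gamma)$ be a $\Q$-factorial klt pair, and let $A$ be an ample $\R$-divisor such that $D=K_X+\Gamma+A$ is pseudoeffective but not big. Then there is a $(K_X+\Gamma)$-MMP $\phi:X\dashrightarrow X'$ ending in a Mori fibre space $p:X'\to Z$ such that $\phi_*D$ is numerically trivial over $Z$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.1]{Xu26}}]\label{thm:xu}
Every klt Fano variety of positive dimension carries a free curve.
\end{theorem}

In the next two statements $(X,\Delta)$ is log smooth and $L=K_X+\Delta$.

\begin{lemma}\label{lem:adjoint}
If $D\in N^1(X)$ is positive on $B_L(X)$, then a positive multiple of $D$ has the form $K_X+\Gamma+A$, where $A$ is ample and $(X,\Gamma)$ is a log smooth klt pair with rational coefficients.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:separation} applies to the cone $\NE(X)$ and the classes $D$ and $-L$. Hence $aD-L$ is ample for some $a>0$. Choose $\Gamma$ by approximating the coefficients of $\Delta$ by rational numbers in $[0,1)$, so closely that $A=aD-L+(\Delta-\Gamma)$ is ample.
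\end{proof}

\begin{proposition}\label{prop:mmp}
If $D\in N^1(X)$ is pseudoeffective, not big, and positive on $B_L(X)$, then $D\cdot C=0$ for some free curve $C$ on $X$.
\end{proposition}
\begin{proof}
Rescale so that $D=K_X+\Gamma+A$ as in Lemma~\ref{lem:adjoint}, and apply Theorem~\ref{thm:bchm}. The variety $X'$ is $\Q$-factorial and klt. Since $\rho(X'/Z)=1$ and $\dim Z<\dim X'$, the effective divisor $\phi_*\Gamma$ is $p$-nef, so $-K_{X'}$ is $p$-ample. A general fibre of $p$ is therefore a klt Fano variety. Theorem~\ref{thm:xu} and (F2) give a free curve $C'$ on $X'$ with $\phi_*D\cdot C'=0$. The map $\phi^{-1}$ is an open immersion outside a closed subset of codimension at least two, and by (F1) we may assume that $C'$ misses this subset. Take $C=\phi^{-1}(C')$.
\end{proof}

\section{Proof of the cone formula}\label{sec:proof}

Only the first assertion of Theorem~\ref{thm:main} needs work. The cone $\cC_L(X)$ has a compact base, so by Minkowski's theorem each of its elements is a finite sum of classes on extremal rays. The extremal rays that are not $L$-negative lie in $B_L(X)$, and there are only countably many numerical classes of curves. Thus the first assertion implies the others, and in particular
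\begin{equation}\label{eq:inclusion}
\NM(X)\subset B_L(X)+\Fr(X).
\end{equation}

Until Section~\ref{subsec:induction}, let $(X,\Delta)$ be log smooth of dimension $n$, put $L=K_X+\Delta$, and let $\alpha$ span an $L$-negative extremal ray of $\cC_L(X)$, with $H\cdot\alpha=1$.

The \emph{slope} of a nonzero torsion-free sheaf $\mathcal E$ is $c_1(\mathcal E)\cdot\alpha/\rk\mathcal E$. Write $\mu_{\max}(\mathcal E)$ for the largest slope of a nonzero subsheaf and $\mu_{\min}(\mathcal E)$ for the smallest slope of a nonzero torsion-free quotient. For any class in $\NM(X)$, including irrational classes on the boundary, Harder--Narasimhan filtrations exist and $\mu_{\max}$ is additive on tensor products of vector bundles \cite[Section~2 and Theorem~4.2]{GKP16}; see also \cite[Section~2]{CP19}.

Since $c_1(T_X)\cdot\alpha\ge-L\cdot\alpha>0$, the filtration of $T_X$ has a graded piece of positive slope. Let $\cF\ne0$ be the largest term of the filtration whose graded pieces all have positive slope. Then either $\cF=T_X$, or
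\begin{equation}\label{eq:slopes}
\mu_{\min}(\cF)>0\ge\mu_{\max}(T_X/\cF).
\end{equation}

\subsection{Rays with positive minimal slope}\label{subsec:positive}

In this subsection we assume $\cF=T_X$ and put $\mu=\mu_{\min}(T_X)>0$. Then $\mu_{\max}(\Omega_X)=-\mu$. As $\Sym^j\Omega_X$ is a direct summand of $\Omega_X^{\otimes j}$, we have
\begin{equation}\label{eq:sym}
\mu_{\max}(\Sym^j\Omega_X)\le-j\mu\qquad(j\ge0).
\end{equation}
The first lemma is a form of the classical Wronskian count of jets; compare \cite[Section~4]{DS26}.

\begin{lemma}\label{lem:volume}
Every big $\Q$-divisor $M$ satisfies $\vol(M)\le2\,(2M\cdot\alpha/\mu)^n$.
\end{lemma}
\begin{proof}
We may assume that $M$ is Cartier. Put $V=H^0(X,M)$ and $d=M\cdot\alpha/\mu>0$. Let $\cK_0=V\otimes\cO_X$, and let $\cK_{j+1}$ be the kernel of the natural map from $\cK_0$ to the bundle of $j$-jets of $M$. For large $j$ this map is injective on the fibre at a chosen point, so $\cK_{j+1}=0$. The quotient $\cK_j/\cK_{j+1}$ embeds in $\Sym^j\Omega_X\otimes\cO_X(M)$. If $r_j$ is its rank, then $\sum r_j=\dim V$, and \eqref{eq:sym} gives
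\[
0=c_1(\cK_0)\cdot\alpha=\sum_jc_1(\cK_j/\cK_{j+1})\cdot\alpha\le\sum_jr_j\,(M\cdot\alpha-j\mu).
\]
Thus $\sum jr_j\le d\dim V$, and the indices $j>2d$ contribute at most half of $\sum r_j$. Therefore
\[
h^0(X,M)\le2\sum_{j\le2d}\rk\Sym^j\Omega_X=2\binom{n+\lfloor2d\rfloor}{n}.
\]
Apply this to $mM$, divide by $m^n/n!$, and let $m\to\infty$.
\end{proof}

By Lehmann--Xiao \cite[Lemma~3.9]{LX19}, a bound of this kind prevents $\alpha$ from being orthogonal to a nonzero movable divisor class. Limits of distinct prime divisors are movable classes; see \cite{Boucksom04,Nakayama04} and \cite[Lemma~3.1]{Wu26}. The next proof combines these two ideas in a direct argument.

\begin{lemma}\label{lem:polyhedral}
Only finitely many prime divisors $E_1,\dots,E_r$ have degree zero on $\alpha$. If $z\in N_1(X)$ satisfies $E_i\cdot z\le0$ for all $i$, then $\alpha-tz\in\NM(X)$ for all small $t>0$.
\end{lemma}
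\begin{proof}
For a prime divisor $S$ put $\bar S=S/(S\cdot H^{n-1})$. The classes $\bar S$ lie in the compact slice of the pseudoeffective cone cut out by $H^{n-1}$. We claim that there is no sequence of distinct primes $S_k$ with $\bar S_k\cdot\alpha\to0$.

Suppose that there is one. We may assume that the classes $\bar S_k$ converge. Fix an integer $N>0$, and take $k\ne l$ so large that, for $M=H+N\bar S_k$, we have $M\cdot\alpha\le2$ and $M-N\bar S_l$ is ample. Since $M-N\bar S_k$ is also ample, a suitable multiple of $M$ has base locus inside $S_k\cap S_l$, which has codimension at least two. On a resolution $\nu:Y\to X$ of its base ideal, $\nu^*M$ is the sum of a nef divisor $P$ and an effective exceptional divisor. Hence
\[
\vol(M+H)\ge(P+\nu^*H)^n\ge P\cdot(\nu^*H)^{n-1}=M\cdot H^{n-1}\ge N.
\]
But Lemma~\ref{lem:volume} gives $\vol(M+H)\le2(6/\mu)^n$. As $N$ is arbitrary, this proves the claim.

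By the claim, the primes orthogonal to $\alpha$ are finite in number, and there is $c>0$ with $\bar S\cdot\alpha\ge c$ for all other primes $S$. The numbers $\bar S\cdot z$ are bounded. So for small $t>0$ the class $\alpha-tz$ is nonnegative on all those $S$, and by hypothesis also on every $E_i$.
\end{proof}

\begin{proposition}\label{prop:positive}
If $\cF=T_X$, then the ray $\R_{\ge0}\alpha$ is spanned by a free curve.
\end{proposition}
\begin{proof}
If $z\in B_L(X)$ satisfies $E_i\cdot z\le0$ for all $i$, then $z=0$ by Lemma~\ref{lem:polyhedral} and \eqref{eq:extremal}. Lemma~\ref{lem:separation} therefore gives $a_i>0$ such that $D=\sum a_iE_i$ is positive on $B_L(X)$. (If $r=0$, then $B_L(X)=0$ and $D=0$.) The divisor $D$ is effective, and it is not big because $D\cdot\alpha=0$. By Proposition~\ref{prop:mmp} there is a free curve $C$ with $D\cdot C=0$. Since $C$ is nef, $E_i\cdot C=0$ for every $i$. Lemma~\ref{lem:polyhedral} now gives $\alpha-t[C]\in\NM(X)$ for some $t>0$, and extremality puts $[C]$ on the ray of $\alpha$.
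\end{proof}

\subsection{Moving the ray into a leaf}\label{subsec:leaf}

We now assume $\cF\ne T_X$. The following two results hold in general; in the first, slopes may be taken with respect to any nef curve class.

\begin{theorem}[{\cite[Theorems~1.1 and~1.4]{CP19}; see \cite[Proposition~2.2]{Ou23}}]\label{thm:algebraic}
Let $X$ be smooth and let $\mathcal G\subset T_X$ be a nonzero proper saturated subsheaf with $\mu_{\min}(\mathcal G)>0$ and $2\mu_{\min}(\mathcal G)>\mu_{\max}(T_X/\mathcal G)$. Then $\mathcal G$ is an algebraically integrable foliation. That is, on a dense open set it is the relative tangent sheaf of a dominant rational map $X\dashrightarrow Z$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~2.11]{CP15}, \cite[Proposition~4.1]{Druel17}; see \cite[Proposition~3.1]{Ou23}}]\label{thm:positive}
Let $f:W\to Z$ be a surjective morphism of smooth varieties with connected fibres, and put $T_{W/Z}=\ker(T_W\to f^*T_Z)$. Let $(W,\Gamma)$ be log smooth with rational coefficients. If $K_W+\Gamma$ is big on a general fibre of $f$, then $\Gamma-c_1(T_{W/Z})$ is pseudoeffective.
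\end{theorem}

For a log resolution $\pi:W\to X$ of any dlt pair $(X,\Delta)$, we let $\Delta_W$ be the sum of $\pi_*^{-1}\Delta$ and the reduced exceptional divisor, and write
\begin{equation}\label{eq:discrepancy}
L_W=K_W+\Delta_W=\pi^*L+E.
\end{equation}
The divisor $E$ is exceptional, and it is effective because its coefficients are log discrepancies.

By \eqref{eq:slopes}, Theorem~\ref{thm:algebraic} applies to $\cF$. After Stein factorization and resolution, we obtain a log resolution $\pi:W\to X$ of $(X,\Delta)$ and a morphism $f:W\to Z$ with connected fibres onto a smooth variety, such that $T_{W/Z}$ and $\cF$ agree generically. Both sheaves are saturated, so they agree wherever $\pi$ is an isomorphism. Hence $\pi_*c_1(T_{W/Z})=c_1(\cF)$.

Let $\iota:F\hookrightarrow W$ be a very general fibre of $f$. Then $\dim F=\rk\cF<n$, the pair $(F,\Delta_W|_F)$ is log smooth, and $L_W|_F=K_F+\Delta_W|_F$. Moreover, a $\Q$-divisor on $W$ that is big on $F$ is big on a general fibre. This follows from semicontinuity of $h^0$, since bigness is numerical and there are only countably many rational classes.

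Define $\beta\in N_1(W)$ by $D\cdot\beta=\pi_*D\cdot\alpha$ for $D\in N^1(W)$. Then
\begin{equation}\label{eq:lift}
\beta\in\NM(W),\qquad\pi_*\beta=\alpha,\qquad E\cdot\beta=0.
\end{equation}

\begin{proposition}\label{prop:leaf}
The class $\beta$ belongs to $B_{L_W}(W)+\iota_*\NM(F)$.
\end{proposition}
\begin{proof}
Both summands are subcones of $\NE(W)$ with compact bases, so their sum is closed. Suppose that it does not contain $\beta$. Then some $D\in N^1(W)$ is nonnegative on the sum and has $D\cdot\beta<0$. After adding a small ample class, we may assume that $D$ is positive on $B_{L_W}(W)$ and that $D|_F$ is big.

Rescale so that $D=K_W+\Gamma+A$ as in Lemma~\ref{lem:adjoint}. The conditions that $D\cdot\beta<0$ and that $D|_F$ is big are open, so we may take $A$ rational. Represent $A$ by $1/m$ times a general member of a very ample system $|mA|$, and absorb it into $\Gamma$. Now $D=K_W+\Gamma$ satisfies the hypotheses of Theorem~\ref{thm:positive}, whence $\Gamma\cdot\beta\ge c_1(T_{W/Z})\cdot\beta$. By \eqref{eq:slopes},
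\[
D\cdot\beta\ge\bigl(K_W+c_1(T_{W/Z})\bigr)\cdot\beta=\bigl(K_X+c_1(\cF)\bigr)\cdot\alpha=-c_1(T_X/\cF)\cdot\alpha\ge0.
\]
This is a contradiction.
\end{proof}

\subsection{Induction on dimension and descent}\label{subsec:induction}

One computation serves both for the inductive step and for the passage to singular pairs.

\begin{lemma}\label{lem:descent}
Let $(X,\Delta)$ be dlt, let $\alpha$ span an $L$-negative extremal ray of $\cC_L(X)$, and let $\pi:W\to X$ be a log resolution, with notation as in \eqref{eq:discrepancy}. Suppose that a class $\beta\in B_{L_W}(W)+\Fr(W)$ satisfies \eqref{eq:lift}. Then there is a free curve $C$ on $W$ such that $\pi_*[C]$ spans $\R_{\ge0}\alpha$ and $E\cdot C=0$.
\end{lemma}
\begin{proof}
Write $\beta=b+\sum t_i[C_i]$ with $b\in B_{L_W}(W)$, $t_i>0$ and $C_i$ free. Since $E\cdot\beta=0$,
\[
L\cdot\pi_*b=L_W\cdot b-E\cdot b=L_W\cdot b+\sum t_i\,E\cdot C_i.
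\]
Every term on the right is nonnegative, so $\pi_*b\in B_L(X)$. The classes $\pi_*[C_i]$ are nef, so $\pi_*b=0$ by \eqref{eq:extremal}. It follows that every $E\cdot C_i$ vanishes and that $\alpha=\sum t_i\pi_*[C_i]$. By extremality, any nonzero term of this sum spans the ray.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha$ span an $L$-negative extremal ray of $\cC_L(X)$. We must find a free curve on this ray.

\emph{Log smooth pairs.} We argue by induction on $\dim X$. If $\cF=T_X$, which always holds in dimension one, Proposition~\ref{prop:positive} applies. Otherwise take $W$, $F$ and $\beta$ as in Section~\ref{subsec:leaf}. By induction, \eqref{eq:inclusion} holds for $(F,\Delta_W|_F)$. Together with (F2), this gives
\[
\iota_*\NM(F)\subset\iota_*B_{L_W|_F}(F)+\iota_*\Fr(F)\subset B_{L_W}(W)+\Fr(W).
\]
So $\beta\in B_{L_W}(W)+\Fr(W)$ by Proposition~\ref{prop:leaf}. Lemma~\ref{lem:descent} and (F3) yield a free curve on $X$ spanning the ray.

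\emph{Arbitrary dlt pairs.} Since $(X,\Delta)$ is dlt, it has a log resolution $\pi:W\to X$ whose exceptional locus is a divisor with all log discrepancies positive; see \cite[Theorem~2.44]{KM98}. The support of $E$ is then the whole exceptional locus.

We first show that some class $\beta$ satisfies \eqref{eq:lift}. The image of $\NM(W)$ under $z\mapsto(\pi_*z,E\cdot z)$ is a closed convex cone, because the big divisor $\pi^*H$ is positive on $\NM(W)$. If this cone misses $(\alpha,0)$, there are $D\in N^1(X)$ and $s\in\R$ such that $\pi^*D+sE$ is pseudoeffective and $D\cdot\alpha<0$. Adding a small multiple of $H$ to $D$ makes $\pi^*D+sE$ big. After a rational approximation and passage to a multiple, we obtain a Cartier divisor $D'$ with $D'\cdot\alpha<0$ and an integral exceptional divisor $E'$ with $|\pi^*D'+E'|\ne\varnothing$. Pushing forward gives $|D'|\ne\varnothing$, which contradicts $\alpha\in\NM(X)$. So $\beta$ exists.

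By the log smooth case, \eqref{eq:inclusion} holds for $(W,\Delta_W)$, so Lemma~\ref{lem:descent} applies to $\beta$. Let $C$ be a general deformation of the resulting free curve. It is not contained in the support of $E$, and $E\cdot C=0$, so it is disjoint from the exceptional locus. Thus $\pi$ maps a neighbourhood of $C$ isomorphically onto an open subset of $X_{\rm sm}$, and $\pi(C)$ is a free curve spanning $\R_{\ge0}\alpha$.
\end{proof}

\end{document}
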